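\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Period tripling accumulation points of the complex H\'enon map
for every dissipative Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex Jacobian $d$ with $0<|d|<1$, the H\'enon map is proved to have infinitely many period-tripling accumulation points with the Golberg--Sinai--Khanin constants. At each of them the stability domains, the cycles of periods $3^k$ and the power of the subharmonics obey universal scaling laws. These points accumulate on an arc of every stability boundary. For $|d|<1/4$ they are dense in the bifurcation set.
\end{abstract}

The Mandelbrot set of the quadratic map
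\[
P_\lambda(z)=\lambda-z^2
\]
contains a chain of leaves with attracting cycles of periods $1,3,9,\dots$. Each leaf is attached to the previous one where the multiplier equals a fixed primitive cube root of unity $\omega$. Golberg, Sinai and Khanin (GSK) \cite{GSK} found numerically that the chain converges to $\lambda_c\approx0.0236+0.7837i$ and is governed by three constants,
\[
\delta\approx4.600-8.981i,\qquad \alpha\approx-2.097+2.358i,\qquad
\mu_c\approx-0.477-1.055i .
\]
This universality was proved by Dudko and Lyubich \cite{DuL}, whose a priori bounds make the theory of \cite{L} applicable. We use their result in the following form. Quadratic-like germs are normalized by $h(0)=1$, $h'(0)=0$, and $R$ denotes the tripling renormalization.
\begin{itemize}
\item[(Q1)] $R$ has a quadratic-like fixed point $g(x)=\alpha g^3(x/\alpha)$, and $R^nP_{\lambda_c}\to g$ uniformly near the filled Julia set $K_g$.
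\item[(Q2)] On germs along $K_g$, the operator $DR(g)$ has an eigenvector $v$ with eigenvalue $\delta$, $|\delta|>1$. Its iterates tend to zero on a complementary invariant hyperplane. This hyperplane is tangent to the stable manifold of $g$, which is its hybrid class.
\item[(Q3)] The curves $\lambda\mapsto R^nP_\lambda$ cross the stable manifold transversally at $\lambda_c$. Write the unstable manifold as $g_\tau=g+\tau v+O(\tau^2)$, with $Rg_\tau=g_{\delta\tau}$. Straightening maps its connectedness locus near $\tau=0$ homeomorphically onto a neighborhood of $\lambda_c$ in the Mandelbrot set. The leaves of the chain shrink to $\lambda_c$.
\end{itemize}
The constant $\mu_c$ is the multiplier of the dividing fixed point $x_*$ of $g$, which is repelling. We shall need a fourth constant. Put $\psi_0(x)=x/\alpha$, and let $\psi_1,\psi_2$ be the univalent branches of $g^{-1}(x/\alpha)$, $g^{-2}(x/\alpha)$ that follow the cycle of small Julia sets. Define
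\begin{equation}\label{rho}
\rho=\frac13\lim_{n\to\infty}\Big(\sum_{i_1,\dots,i_n}
|(\psi_{i_1}\circ\dots\circ\psi_{i_n})'(0)|^2\Big)^{1/n}.
\end{equation}

Isaeva and Kuznetsov \cite{IK} asked whether this critical behavior is present, for $0<|d|<1$, in the H\'enon map
\[
H_\lambda(z,w)=(\lambda-z^2-dw,\;z),\qquad z,w,\lambda\in\C .
\]
They gave numerical evidence for the single value $d=-0.3$. The closest rigorous scaling results are those of de Carvalho, Lyubich and Martens for period doubling \cite{CLM} and of Hazard for other real combinatorics \cite{Haz}. Both require a sufficiently small Jacobian. For $|d|<1/4$, Dujardin and Lyubich \cite{DL} showed that homoclinic tangencies are dense in the bifurcation set, and Dujardin \cite{Duj} pointed out that sets resembling the Mandelbrot set appear near them.

Our aim is to prove that GSK points exist for \emph{every} complex $d$ with $0<|d|<1$, and to say where they lie. Fix such a $d$. We call $\lambda_*$ a \emph{GSK point} if the following hold for all large $k$.
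\begin{itemize}
\item[(a)] There are Jordan domains $W_k$ in which $H_\lambda$ has an attracting cycle of period $3^k$. At a point $\lambda_k\in\partial W_k\cap\partial W_{k+1}$ this cycle has multiplier $\omega$ and the next cycle branches off from it. For some $C\ne0$,
\[
\delta^k(\lambda_k-\lambda_*)\to C,\qquad
\delta^k(\overline{W_k}-\lambda_*)\to C\,\overline{W^*}
\]
in the Hausdorff metric, where $W^*$ is a universal Jordan domain.
\item[(b)] $H_{\lambda_*}$ has saddle cycles of periods $3^k$ whose unstable multipliers tend to $\mu_c$. They contain points
\[
(z_c,w_c)+\alpha^{-k}\big((C_1,C_2)+o(1)\big),\qquad C_1\neq0 .
\]
\item[(c)] The orbit $(z_t,w_t)$ of the scaling center $(z_c,w_c)$ is dense in a Cantor set on which $H_{\lambda_*}$ is conjugate to $t\mapsto t+1$ on the triadic integers $\Z_3$. The Fourier amplitudes $\hat z$ of the signal $z_t$ satisfy
\[
S_k:=\sum_{0<j<3^k,\ 3\nmid j}|\hat z(j/3^k)|^2\sim C_3\rho^k,\qquad C_3>0 .
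\]
\end{itemize}
We first give a criterion for a GSK point (Lemmas \ref{op}--\ref{near}). We then verify it near a homoclinic tangency (Lemma \ref{tan}) and produce the required tangencies (Lemmas \ref{thin}--\ref{transit}). The theorem is stated at the end.

\medskip
The method is to keep every $N$th term of the signal and find the recurrence that these terms satisfy. To a holomorphic function $f$ on $D^2=D\times D$ we associate the map $F(x,y)=(f(x,y),x)$. Call $f$ an \emph{$N$-reduction} of $H=H_\lambda$ if there are a nonconstant affine map $A$ and a holomorphic map $\Phi:D^2\to\C^2$ such that the orbit of $\Phi(x,y)$ has
\[
z_{-N}=A(y),\qquad z_0=A(x),\qquad z_N=A(f(x,y)),
\]
and $H^N\circ\Phi=\Phi\circ F$ wherever $f(x,y)\in D$. Such a $\Phi$ is injective, so it preserves multipliers of cycles. Functions of $x$ alone will be regarded as functions of $(x,y)$.

A recurrence can itself be thinned out. The following construction is the renormalization of \cite{CLM,Haz}, written for recurrences. Let $h$ be holomorphic on $D$, and let $A$ be affine with $h'(A(0))=0$. Suppose that $A^{-1}h^pA$ is quadratic-like on a domain containing the closure of a disc $U'$, with all intermediate iterates in $D$. Then there are univalent branches $\psi_i=h^{-i}\circ A$, $0\le i<p$, near $\overline{U'}$. For $f$ close to $h$ and $x,y\in U'$, consider the boundary value problem
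\begin{equation}\label{bvp}
x_{j+1}=f(x_j,x_{j-1}),\qquad x_{-p}=A(y),\quad x_0=A(x).
\end{equation}
At $f=h$ the equations for $x_{-1},\dots,x_{1-p}$ have a triangular Jacobian matrix with diagonal entries $h'(\psi_i(x))\ne0$. Hence there is a unique solution near $x_{-i}=\psi_i(x)$, holomorphic in $(f,x,y)$. Continue it forward and put
\[
\tilde f(x,y)=A^{-1}(x_p),\qquad \Psi_i(x,y)=(x_{-i},x_{-i-1}),\quad 0\le i<p .
\]
Then
\begin{equation}\label{conj}
F\circ\Psi_i=\Psi_{i-1}\quad(i\ge1),\qquad F\circ\Psi_0=\Psi_{p-1}\circ\tilde F .
\end{equation}
The second identity holds wherever $\tilde f\in U'$, by uniqueness in \eqref{bvp}. It follows that if $f$ is an $N$-reduction of $H$, then $\tilde f$ is a $pN$-reduction, with embedding $\Phi\circ\Psi_0$.

Apply this to $h=g$, $p=3$, $A(x)=x/\alpha$. Let $U_j$ be the $j$th preimage of the range of $g$. These discs shrink to $K_g$. The equation for $g$ gives $g^i(U_j/\alpha)\subset U_{3j-j_0}$ for $0\le i\le3$ and a constant $j_0$. For large $j$ we may therefore take $U'=U_j$ and $D=U:=U_{j+1}$, and the $\Psi_i$ take values in a fixed compact subset of $U^2$. We take $j$ so large that $v$ is defined, and the convergence in (Q1) holds, near $\overline{U_{j-2}}$.

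Let $\B$ be the affine Banach space of bounded holomorphic functions on $U^2$ with $f(0,0)=1$, $\partial_xf(0,0)=0$. For $f$ near $g$, one affine change close to the identity, applied to both variables and to the value, brings $\tilde f$ into $\B$. Denote the result by $Rf$, and include this change in $A$ and $\Psi_i$. On functions of $x$ alone this is the operator $R$ of (Q1).

\begin{lemma}\label{op}
The map $R$ is holomorphic near $g$ in $\B$. The spectrum of $DR(g)$ consists of the simple eigenvalue $\delta$ and a compact subset of the open unit disc.
\end{lemma}
\begin{proof}
Holomorphy follows from the implicit function theorem. The derivative is compact because $Rf$ extends to a fixed neighborhood of $\overline{U}{}^2$. At $f=g$ the numbers $x_{-1},x_0,x_1,x_2$ do not depend on $y$. Since $\partial_yg=0$, the first variation of $x_3$ involves only these numbers and the variation of $f$. So the range of $DR(g)$ consists of functions of $x$ alone. Generalized eigenvectors with nonzero eigenvalue lie in this range, and (Q2) applies to them.
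\end{proof}

Thus $g$ has a local stable manifold $\mathcal S\subset\B$ of codimension one.

\begin{lemma}\label{crit}
Suppose that, for $\lambda$ near $\lambda_*$, the map $H_\lambda$ has a $3^m$-reduction $f_\lambda\in\B$ depending holomorphically on $\lambda$. If this curve crosses $\mathcal S$ transversally at $\lambda_*$, then $\lambda_*$ is a GSK point.
\end{lemma}
\begin{proof}
The functions $f_n=R^nf_{\lambda_*}$ tend to $g$ exponentially fast. After increasing $m$, all of them are as close to $g$ as we need.

(a) Put $v_n=\partial_\lambda R^nf_\lambda|_{\lambda_*}$. As $DR(f_n)\to DR(g)$ exponentially, $\delta^{-n}v_n\to cv$, and $c\ne0$ by transversality. Choose an equivalent norm in which $\|DR\|\le\Lambda_0<|\delta|^2$ near $g$. The remainders $e_n=R^nf_{\lambda_*+\zeta}-f_n-\zeta v_n$ obey
\[
\|e_{n+1}\|\le\Lambda_0\|e_n\|+O(|\delta^n\zeta|^2).
\]
Hence $e_n=O(|\delta^n\zeta|^2)$ as long as $|\delta^n\zeta|$ is small. On a fixed small disc this gives
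\[
\Gamma_n(\tau):=R^nf_{\lambda_*+\tau/(c\delta^n)}=g_\tau+O(\tau^2)+o(1).
\]
Since $\Gamma_{n+i}(\tau)=R^i\Gamma_n(\tau/\delta^i)$, we have $\limsup_n\|\Gamma_n(\tau)-g_\tau\|=O(\Lambda_0^i|\delta|^{-2i})$ for every $i$. Therefore
\begin{equation}\label{lim}
\Gamma_n(\tau)\to g_\tau\quad\text{uniformly in }\tau .
\end{equation}

By (Q3), for large $j$ the disc contains the closure of a leaf $W_j^*$ of the family $g_\tau$, of period $3^j$, and $W^*_{j+1}=\delta^{-1}W_j^*$. Fix such a $j$. We claim that the trace of the corresponding cycle of $\Gamma_n(\tau)$ is holomorphic on a fixed neighborhood of $\overline{W_j^*}$ and converges there to the multiplier for $g_\tau$. Away from the root of the leaf this follows from the implicit function theorem.

At the root, $g_\tau$ has a point of period $p=3^{j-1}$ with multiplier $\omega$. A quadratic-like map has at most one cycle of petals, so this is a fixed point of $g_\tau^{3p}$ of multiplicity four. A nearby map $F$ therefore has four fixed points of $F^{3p}$ near it, counted with multiplicity. They are permuted by $F^p$, which fixes only one point. If that point does not have multiplier $\omega$, it is simple and the other three belong to one cycle of period $3p$. If it does, it is multiple, there is no room for such a cycle, and all four coincide. Now sum the traces of $DF^{3p}$ over the four points, subtract the trace at the point of period $p$, and divide by three. This gives the required holomorphic function. It also shows that the branching takes place exactly at multiplier $\omega$.

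The limit multiplier maps $\overline{W^*_j}$ homeomorphically onto the closed unit disc. It has no critical point on $\partial W_j^*$. Otherwise some value in the open disc would be taken twice nearby, whereas distinct hyperbolic components of equal period have disjoint closures. So it is univalent near $\overline{W_j^*}$, and so is the trace for large $n$.

Put $k=m+n+j$. The cycle of $H_\lambda$ has period $3^k$. It is attracting exactly when its trace lies inside the ellipse $\{e^{i\theta}+d^{3^k}e^{-i\theta}\}$, which tends to the unit circle. Let $W_k$ be the corresponding Jordan domain in the $\lambda$ plane. By \eqref{conj}, the same construction with $j+1$ in place of $j$ yields $W_{k+1}$. This proves (a), with $W^*$ equal to $W_j^*$ divided by its tripling parameter. That parameter is nonzero because $g$ has no neutral cycle.

\emph{The Cantor set.} The maps $\Psi_i^{(n)}$ attached to $f_n$ converge exponentially to
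\begin{equation}\label{psi}
(\psi_0(x),\psi_1(x)),\qquad(\psi_1(x),\psi_2(x)),\qquad(\psi_2(x),y/\alpha).
\end{equation}
They send $U^2$ into a fixed compact subset, so they contract its Kobayashi metric uniformly. For $t\in\Z_3$ with $-t=i_0+3i_1+\cdots$, let
\[
Z_n(t)=\lim_{l\to\infty}\Psi^{(n)}_{i_0}\circ\dots\circ\Psi^{(n+l)}_{i_l}(0,0).
\]
This is continuous, and $F_n(Z_n(t))=Z_n(t+1)$ by \eqref{conj}. Put $Z(3^mt+i)=H^i\Phi Z_0(t)$ for $0\le i<3^m$. Then $H(Z(t))=Z(t+1)$. If $Z$ were not injective, it would be invariant under a nonzero closed subgroup $3^k\Z_3$, and $Z_n$ would be constant for large $n$. But the first coordinates of $Z_n(0)$ and $Z_n(1)$ tend to $0$ and $1$. So $Z$ is a conjugacy. We set $(z_c,w_c)=Z(0)$.

(b) The map $F_n$ has a fixed point $p_n\to(x_*,x_*)$, with multipliers tending to $\mu_c$ and $0$. It gives a saddle of $H$ of period exactly $3^{m+n}$, since $x_*/\alpha$ has period three under $g$. For $j\le n$ write
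\[
(\Delta x_j,\Delta y_j)=\Psi_0^{(j)}\circ\dots\circ\Psi_0^{(n-1)}(p_n)-Z_j(0).
\]
The first component of $\Psi_0^{(j)}$ is affine, with slope $a_j\to1/\alpha$ exponentially. Also $\Delta x_n\to x_*\ne0$. Hence $\alpha^n\Delta x_0$ has a nonzero limit.

The ratios $r_j=\Delta y_j/\Delta x_j$ satisfy $r_j=(b_j+b_j'r_{j+1})/a_j$, where $b_j,b_j'$ are divided differences of the second component in $x$ and $y$. The $b_j$ are bounded, and $|b_j'/a_j|\le1/2$ by \eqref{psi}. For fixed $j$ both converge as $n\to\infty$. Since $r_n$ is bounded, $r_0$ converges. Applying $\Phi$ gives (b).

(c) Let $V_k$ be the mean variance of the first coordinate of $Z$ over the cosets of $3^k\Z_3$. By Parseval's identity $S_k=V_{k-1}-V_k$, and $V_k\to0$. It suffices to show that $\rho^{-k}V_k$ has a positive limit.

For points $p,p'\in U^2$, let $\nabla\zeta(p,p')$ be the matrix of divided differences of a map $\zeta$, so that $\zeta(p)-\zeta(p')=\nabla\zeta\cdot(p-p')$. On $2\times2$ matrix functions define
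\[
(\LL_nQ)(p,p')=\frac13\sum_{i=0}^2(\nabla\Psi^{(n)}_i)^*\,
Q(\Psi^{(n)}_ip,\Psi^{(n)}_ip')\,\nabla\Psi^{(n)}_i .
\]
Let $Q_0$ be the mean of $(\nabla\zeta_i)^*\nabla\zeta_i$, where $\zeta_i$ is the first coordinate of $H^i\Phi$ and $0\le i<3^m$. Let $\pi_n$ be the image of Haar measure under $Z_n$. Then
\begin{equation}\label{var}
V_{m+n}=\frac12\iint(p-p')^*(\LL_{n-1}\cdots\LL_0Q_0)(p-p')\,d\pi_n(p)\,d\pi_n(p').
\end{equation}
Treat $p,p',\bar p,\bar p'$ as independent variables. On bounded holomorphic functions of these variables the $\LL_n$ are compact and converge exponentially in norm to an operator $\LL$.

The divided differences of the maps \eqref{psi} are lower triangular, so $\LL$ is triangular with respect to the entries of $Q$. Its diagonal block for $Q_{11}$ is a Ruelle operator with the strictly positive weights
\[
\frac13\left|\frac{\psi_i(x)-\psi_i(x')}{x-x'}\right|^2 .
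\]
By the Ruelle--Perron--Frobenius theorem it has a simple dominant eigenvalue, equal to \eqref{rho}, with a positive eigenfunction. The other diagonal blocks involve only the branch $i=2$. As $\psi_2(1)=1$, their spectral radii are $|\alpha|^{-2}/3$ and $|\psi_2'(1)/\alpha|/3$. A Gibbs measure is not carried by a fixed point, so $3\rho$ strictly exceeds both $|\psi_0'(0)|^2=|\alpha|^{-2}$ and $|\psi_2'(1)|^2$. Hence $\rho$ is the simple dominant eigenvalue of $\LL$.

It follows that $\rho^{-n}\LL_{n-1}\cdots\LL_0Q_0$ converges. The measures $\pi_n$ converge too, so $\rho^{-k}V_k$ has a limit. To see that it is positive, keep only the cosets contained in $3^{m+l}\Z_3$, with $l$ fixed and large. There the signal is a nonconstant affine function of the first coordinate of $Z_l$. So $V_{m+n}$ is at least a constant multiple of the integral \eqref{var} formed with $\LL_{n-1}\cdots\LL_l\,\mathrm{diag}(1,0)$. Divided by $\rho^{n-l}$, this matrix differs from $(\LL/\rho)^{n-l}\mathrm{diag}(1,0)$ by $o(1)$ as $l\to\infty$, uniformly in $n$. For the latter matrix the integral has a positive limit.
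\end{proof}

The $\psi_i$ are the tripling analogues of Feigenbaum's presentation functions \cite{F}. The spectrum of one-dimensional period doubling was studied rigorously in \cite{CET}.

\begin{lemma}\label{near}
There are discs $D$ and $\Delta\ni\lambda_c$ and a number $\epsilon>0$ with the following property. Suppose that for $M\in\Delta$ the map $H_{\lambda_0+cM}$, $c\neq0$, has a $3^m$-reduction $f_M$ on $D^2$, holomorphic in $M$, with $|f_M(x,y)-(M-x^2)|<\epsilon$. Then $\lambda_0+c\Delta$ contains a GSK point.
\end{lemma}
\begin{proof}
By (Q1) and (Q3), for some $l$ the curve $M\mapsto R^lP_M$ crosses $\mathcal S$ transversally at $\lambda_c$. Apply \eqref{bvp} with $h=P_{\lambda_c}$, $p=3^l$ and a large disc $D$, and normalize. For small $\Delta$ and $\epsilon$ we obtain a holomorphic curve of $3^{m+l}$-reductions uniformly close to $R^lP_M$. It also crosses $\mathcal S$ transversally, and Lemma \ref{crit} applies.
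\end{proof}

When $d$ is not small, such reductions come from homoclinic tangencies. The rescaling below is classical \cite{PT,Gav}. We give the computation because we need a prescribed return time and the true coordinate $z$.

\begin{lemma}\label{tan}
A parameter at which a saddle fixed point $\beta$ has a non-persistent homoclinic tangency is a limit of GSK points.
\end{lemma}
\begin{proof}
Let $u$ and $d/u$ be the multipliers of $\beta$, with $|u|>1$. The function $u(\lambda)$ is not constant and $|d|\ne1$, so no relation $u^a(d/u)^b=1$ with positive integers $a,b$ holds identically. Under this condition, Theorem A.1 of \cite{Duj} gives an arbitrarily close parameter $\lambda'$ at which $\beta$ has a quadratic homoclinic tangency unfolding with nonzero speed.

Take local coordinates, holomorphic in $\lambda$, in which the invariant manifolds of $\beta$ are the axes and $H$ is linear on each axis:
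\[
H(\xi,\eta)=\big(u\xi(1+O(\eta)),\ (d/u)\eta(1+O(\xi))\big).
\]
In a small bidisc there is a unique orbit segment with prescribed $\eta(0)$ and $\xi(n)$. Along it $\eta(j)$ decays exponentially in $j$, and $\xi(j)$ in $n-j$. Multiplying the factors along the segment gives, uniformly,
\[
\xi(0)=u^{-n}E(\eta(0),\lambda)\,(\xi(n)+o(1)),\qquad \eta(n)=O(|d/u|^n),
\]
where $E\ne0$ is a convergent infinite product.

Choose a point $(\xi_*,0)$ of the tangent orbit close to $\beta$. Let $H^l=(G_1,G_2)$ carry it to the local stable manifold, and put $G=G_1/E(G_2,\lambda)$. Near this point $H^{n+l}(\xi,\eta)=(\xi',\eta')$ is given by
\begin{equation}\label{cross}
G(\xi,\eta,\lambda)=u^{-n}(\xi'+r_n),\qquad\eta'=(d/u)^ns_n .
\end{equation}
Here $r_n\to0$ and $s_n=O(1)$ are holomorphic in $(\xi',\xi,\eta,\lambda)$ on a fixed polydisc. At $(\xi_*,0,\lambda')$ we have $G=G_\xi=0$, while $G_{\xi\xi},G_\eta,G_\lambda\ne0$.

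The system $G=\eta=G_\xi=0$ is thus nondegenerate. Hence \eqref{cross} has a fixed point $(\xi_n,\eta_n)$ with $G_\xi=0$, at a parameter $\lambda^{(n)}\to\lambda'$. Put $\varepsilon=u(\lambda^{(n)})^{-n}$, $c=-2/G_{\xi\xi}$ and
\[
\xi=\xi_n+c\varepsilon X,\qquad\eta=\eta_n+c\varepsilon^2Y/G_\eta,\qquad
\lambda=\lambda^{(n)}+c\varepsilon^2M/G_\lambda .
\]
Then $u^{-n}=\varepsilon(1+O(n\varepsilon^2))$. By Cauchy's estimates $r_n$ varies by $o(\varepsilon)$ and $s_n$ by $O(\varepsilon)$. So on bounded sets \eqref{cross} becomes
\[
X'=M-X^2+Y+o(1),\qquad Y'=O(|d|^n).
\]
The unstable eigenvector of $\beta$ is $(u,1)$, so $\partial z/\partial\xi\ne0$. We may therefore replace $X$ by an affine function of $z$ that equals $X+o(1)$.

Given $x,y\in D$, there is a unique bounded $Y$ for which the image of $(y,Y)$ has first coordinate $x$. Let $\Phi(x,y)=(x,o(1))$ be this image, and let $f_M(x,y)$ be the first coordinate of the next image. Then $f_M=M-x^2+o(1)$, and uniqueness of $Y$ shows that $f_M$ is an $(n+l)$-reduction. Take $n+l=3^m\to\infty$ and use Lemma \ref{near}.
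\end{proof}

To find tangencies we follow the plan of Dujardin and Lyubich \cite{DL}: find a critical point in a semi-parabolic basin, then release it by a perturbation. They use $|d|<1/4$ to apply Wiman's theorem. Lemma \ref{loop} replaces that step by a topological argument.

We recall some standard facts \cite{BLS,DL}. The sets $K^\pm$ of points with bounded forward or backward orbit are closed, and $K^+\cap K^-$ is compact. They are the zero sets of plurisubharmonic functions $G^\pm\ge0$, jointly continuous in the point and in $\lambda$, with $G^\pm\circ H^{\pm1}=2G^\pm$. Moreover:
\begin{itemize}
\item[$(*)$] A holomorphic disc on which $G^+$ (respectively $G^-$) is not harmonic has a transverse intersection with the stable (respectively unstable) manifold of every saddle.
\end{itemize}

\begin{lemma}\label{thin}
Let $V\ge0$ be a continuous subharmonic function of polynomial growth on $\C$, and let $|\Lambda|>1$. If the sets $\Lambda^j\{V>0\}$, $j\in\Z$, are pairwise disjoint, then $V\equiv0$.
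\end{lemma}
\begin{proof}
The set $\{V>0\}$ injects into the torus $\C^*/\Lambda^\Z$, so it has finite area in the metric $|ds/s|$. Suppose $V\not\equiv0$, and let $m(r)$ be its maximum on $|s|=r$. Polynomial growth gives radii $r\to\infty$ with $m(2r)\le Cm(r)$. Consider the disc of radius $r/2$ around a maximum point. By the mean value inequality, $V>0$ on a fraction at least $1/C$ of it. So the area is infinite, a contradiction.
\end{proof}

Let $p$ be a fixed point of $H^n$ with multipliers $\mu$ and $\nu=d^n/\mu$, where $|\mu|=1$. Parametrize its strong stable manifold by $\sigma:\C\to\C^2$, with $H^n\sigma(s)=\sigma(\nu s)$. The open set $E=\{G^-\circ\sigma>0\}$ is invariant under multiplication by $\nu$. It is nonempty by Liouville's theorem. Call $p$ \emph{encircled} if $E$ contains a closed curve with nonzero winding number about $0$. In that case $E$ contains arbitrarily small Jordan curves around $0$.

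By a \emph{stability boundary} we mean a closed continuous path $(\lambda_\theta,p_\theta)$, $0\le\theta\le2\pi l$, $l\ge1$, where $p_\theta$ is a fixed point of $H^n_{\lambda_\theta}$ with multiplier $e^{i\theta}$. For every $d$ the leaf of period one provides an example:
\begin{equation}\label{card}
\lambda_\theta=t^2/4-(1+d)t/2,\qquad p_\theta=(-t/2,-t/2),\qquad t=e^{i\theta}+de^{-i\theta}.
\end{equation}

\begin{lemma}\label{loop}
On every stability boundary, $p_\theta$ is encircled for an open interval of $\theta$. If $|d|<1/4$, every periodic point with a multiplier of modulus one is encircled.
\end{lemma}
\begin{proof}
The function $G^-\circ\sigma$ is $O(|s|^a)$ with $a=\log2/\log|1/d|$. If $|d|<1/4$, then $a<1/2$, and Wiman's theorem gives circles about $0$ contained in $E$.

For general $d$, apply Lemma \ref{thin} to $G^-\circ\sigma$ on one component of $E$, extended by zero. Some power of $\nu$ must preserve that component. So $E$ contains a path from a point $s_0$ to $\nu^{-q}s_0$, $q\ge1$. Let
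\[
\chi=\frac1q\int\frac{ds}s
\]
along this path. Then $\chi+\log\nu\in2\pi i\mathbb Q$.

If $p$ is not encircled, $\chi$ does not depend on the path. Indeed, suppose two paths give different values. Extend them periodically and lift them to the plane of $\log s$. The lifts stay within bounded distance of two nonparallel lines. So the first lift meets both the second and its translate by $2\pi i$, which produces a closed curve in $E$ winding about $0$.

Suppose that no $p_\theta$ is encircled. Then $\chi(\theta)$ is well defined and $\chi(2\pi l)=\chi(0)$. A path in $E$ persists under small changes of $\theta$, with its endpoint slightly adjusted. Hence $\chi(\theta)+\log\nu_\theta$ is constant for a continuous branch of the logarithm. But $\nu_\theta=d^ne^{-i\theta}$, so this branch changes by $-2\pi il$, a contradiction. Finally, being encircled is an open condition on $\theta$.
\end{proof}

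Call $\lambda_0$ \emph{admissible} if the two fixed points of $H_{\lambda_0}$ are distinct and there is an encircled point $p$ whose multiplier $\mu\ne1$ is a root of unity with $\mu'(\lambda_0)\ne0$. The traces at the two fixed points have mean $1+d$, which lies on the strictly convex ellipse $\{e^{i\theta}+de^{-i\theta}\}$. So one trace lies outside the ellipse, and the corresponding fixed point $\beta$ is a saddle.

Let $T=H^{nq}$, where $\mu^q=1$. We use the local theory of semi-parabolic points \cite{U,Hak,DL}. On a small bidisc $\mathcal N=\{|x|,|y|<r\}$ around $p$ there are coordinates, with diagonal linear part, in which
\[
T(x,y)=\big(x+x^{\ell+1}+O(x^{\ell+2}),\ by+O(x)\big),\qquad 0<|b|<1 .
\]
Here $\ell$ is finite because $T$ has finitely many fixed points. In the variable $X=-1/(\ell x^\ell)$ the map is $X\mapsto X+1+O(x)$. Fix a sector in $x$ on which $X$ is univalent and $-\pi/4<\arg X<5\pi/4$.

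The direction $\arg X=0$ has a basin $\mathcal A$. It carries a holomorphic submersion $\varphi$ with $\varphi\circ T=\varphi+1$. Every orbit in $\mathcal A$ enters, with $y\to0$, a region where $(\varphi,y)$ are coordinates ranging over $\{|\arg(\varphi-R_0)|<\pi/8\}\times\{|y|<r\}$, and where $\varphi/X\to1$ at infinity.

The direction $\arg X=\pi$ carries an invariant horizontal graph. Its forward images form a $T$-invariant entire curve $\Sigma\subset K^-$.

Parametrize $W^u(\beta)$ by $\gamma$, with $T\gamma(s)=\gamma(\Lambda s)$, and put $\Theta=\varphi\circ\gamma$ on $\gamma^{-1}(\mathcal A)$. Then $\Theta(\Lambda s)=\Theta(s)+1$. The next lemma is a variant of the critical point theorem of \cite{DL}. The idea of studying the set where the derivative is very small comes from Bergweiler and Eremenko \cite{BE}.

\begin{lemma}\label{cp}
At an admissible parameter, $\Theta$ has an isolated critical point.
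\end{lemma}
\begin{proof}
Let $B\ni0$ be a small Jordan domain with $\{0\}\times\partial B$ disjoint from $K^-$. For $\zeta$ far to the right, the disc $\{\varphi=\zeta,\ y\in B\}$ is close to $\{0\}\times B$. Its boundary then avoids $K^-$, and $G^-$ is not harmonic on it. By $(*)$, $\Theta$ is nonconstant on some component $\Omega$ of $\gamma^{-1}(\mathcal A)$.

Suppose $\Theta'\ne0$ on $\Omega$. We show that the local inverse of $\Theta$ at any $s_0\in\Omega$ extends to the disc of radius $1/4$ around $\zeta_0=\Theta(s_0)$. By the monodromy theorem it then extends to a nonconstant entire function with values in $\Omega$. This is impossible, since $\Omega$ omits the nonempty open set $\{G^+\circ\gamma>0\}$.

Multiplying $s_0$ and $\Omega$ by a high power of $\Lambda$, we may assume that $\gamma(s_0)$ lies in the box $\{|\varphi-\zeta_0|<1/2,\ y\in B\}$, far to the right. Let $\Omega_0$ be the component of the $\gamma$-preimage of this box that contains $s_0$. Since $\gamma(\C)\subset K^-$, we have $|\Theta-\zeta_0|=1/2$ on $\partial\Omega_0$. The sets $\Lambda^j\Omega_0$ are pairwise disjoint. Rescale $s$ so that $|s|\ge2$ on $\Omega_0$.

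For $s\in\Omega_0$ the orbit of $\gamma(s)$ lies in $K^+\cap K^-$, near which $T$ is Lipschitz. Write $\gamma(s)=T^j\gamma(\Lambda^{-j}s)$ with $|\Lambda^{-j}s|\le1$ and $j=O(\log|s|)$. This shows that, for large $a$, the disc of radius $3|s|^{-a}$ about $s$ is mapped by $\gamma$ into a fixed compact subset of $\mathcal A$. After increasing $a$, Cauchy's estimates give
\begin{equation}\label{poly}
0<|\Theta'|\le|s|^a,\quad|\Theta''|\le|s|^a\qquad\text{within distance }2|s|^{-a}\text{ of }s\in\Omega_0 .
\end{equation}
We claim that for large $L$
\begin{equation}\label{low}
|\Theta'(s)|\ge|s|^{-L}\qquad\text{if }s\in\Omega_0,\ |\Theta(s)-\zeta_0|<1/4 .
\end{equation}
Otherwise let $O$ be the component of $\{s\in\Omega_0:|\Theta'|<|s|^{-L}\}$ through a point where \eqref{low} fails. For $s\in O$, Harnack's inequality and \eqref{poly} give $|\Theta'|\le|s|^{a-L/3}$ within distance $|s|^{-a}$ of $s$. The part of $O$ with $2^i\le|s|<2^{i+1}$ is covered by at most $C2^{(2a+2)i}$ such discs. Since $\Theta(O)$ is connected,
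\[
\operatorname{diam}\Theta(O)\le C\sum_{i\ge1}2^{(2a+2-L/3)i}<1/8
\]
for large $L$. Thus $\overline O\subset\Omega_0$. The function $V$ equal to $-\log|s^L\Theta'|$ on $O$ and to zero elsewhere is therefore continuous and subharmonic.

Where $0<V<1$, the gradient of $V$ is polynomially bounded by \eqref{poly}. Take a smooth convex function $J$ that vanishes below $1/3$ and has slope one above $2/3$. The Laplacian of $J(V)$ is $J''(V)|\nabla V|^2$, which is polynomially bounded. So the circular means of $J(V)$, and hence its maxima, grow polynomially. The same is then true of $V$. This contradicts Lemma \ref{thin} and proves \eqref{low}.

Now let the inverse $s(\zeta)$ be defined on $|\zeta-\zeta_0|<r_1$, $r_1<1/4$, and put $\varepsilon=r_1-|\zeta-\zeta_0|$. It is univalent with values in $\Omega_0$, which has finite area in the metric $|ds/s|$. So $\log s(\zeta)$ has finite Dirichlet integral, whence $|\log s(\zeta)|=O(\sqrt{\log(1/\varepsilon)})$. By \eqref{low},
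\[
|s'(\zeta)|\le|s(\zeta)|^L=O(\varepsilon^{-1/2}).
\]
Thus $s(\zeta)$ extends continuously to the closed disc, with values in $\Omega_0$. As $\Theta'\neq0$ there, it extends to a larger disc. It therefore reaches the radius $1/4$.
\end{proof}

\begin{lemma}\label{transit}
An admissible parameter $\lambda_0$ is a limit of parameters at which $\beta$ has a non-persistent homoclinic tangency.
\end{lemma}
\begin{proof}
This is the implosion argument of \cite{DL}, of which a weak form suffices. Continue the coordinates holomorphically in $\lambda$, keeping $p$ at the origin and its strong stable manifold equal to $\{x=0\}$. For large $m$ and $|\tau-i\pi|\le\eta$, with $\eta$ small and fixed, define $\lambda=\lambda_0+O(1/m)$ by $\mu(\lambda)^{-q\ell}=e^{\tau/m}$. As long as an orbit stays in $\mathcal N$ and $|X|=O(m)$,
\begin{equation}\label{step}
X_{j+1}=e^{\tau/m}X_j+1+O(|x_j|+|y_j|+1/m),\qquad|y_{j+1}|\le b_1|y_j|+b_2|x_j| ,
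\end{equation}
where $b_1+b_2<1$. Take $r$ so small that the error term is below $\eta$. The vertical cone $|dx|\le|dy|/2$ is then backward invariant. Preimages of vertical graphs over $|y|<r$ are again such graphs while they stay in $\mathcal N$.

The function $G^+$ is not harmonic on $\Sigma$. Otherwise it would be constant, hence zero by invariance, and $\Sigma$ would be bounded. So $W^s(\beta)$ meets $\Sigma$ transversally by $(*)$. Backward iterates of a small transverse disc enter the vertical cone and are stretched in $y$. This yields a vertical graph $\mathcal V_0\subset W^s(\beta)$ on which $|X|$ is large and $|\arg X-\pi|<\pi/8$. It persists for $\lambda$ near $\lambda_0$. Let $\mathcal V_j$ be its successive preimage graphs.

Let $s_0$ be the critical point of Lemma \ref{cp}. Multiply it by a power of $\Lambda$ so that $\gamma(s_0)\in\mathcal N$, with $|X|$ large and $|\arg X|<\pi/8$. For $s$ near $s_0$ and $j\le m$, summing \eqref{step} along the orbit of $\gamma_\lambda(s)$ gives
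\[
X_j=e^{i\pi j/m}X_0+\frac{2m}\pi e^{i\pi j/2m}\sin\frac{\pi j}{2m}+O\big(\eta(|X_0|+j)\big).
\]
For $j\le\sqrt m$ the two main terms point in nearly the same direction, within $\pi/8+o(1)$. For $j>\sqrt m$ the first is negligible. By induction the orbit stays in $\mathcal N$ and in our sector, with $(|X_0|+j)/2\le|X_j|\le2m$.

It follows that the errors in \eqref{step} have sum $o(m)$. So $X_m/m\to(e^\tau-1)/\tau$ uniformly. The same computation run backward shows that $\mathcal V_1,\dots,\mathcal V_m$ lie in the sector and that $X/m\to(e^{-\tau}-1)/\tau$ uniformly on $\mathcal V_m$. The condition $T^m\gamma_\lambda(s)\in\mathcal V_m$ is therefore a holomorphic equation
\[
(e^\tau-e^{-\tau})/\tau+o(1)=0 .
\]
By Rouch\'e's theorem it has a unique solution $\tau_m(s)$, holomorphic near $s_0$.

At the corresponding parameter $\gamma_\lambda(s)$ lies on $W^s(\beta)$. The tangent line to $W^s(\beta)$ there depends holomorphically on $s$ and stays in the vertical cone for $m$ steps. Any limit of these lines is exponentially contracted by the iterates of $T$ at $\lambda_0$. Since $d\varphi$ is invariant and grows only polynomially along the orbit, the limit is $\ker d\varphi$.

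The line $\ker d\varphi$ is tangent to $\gamma$ exactly at the zeros of $\Theta'$. By Hurwitz's theorem, for large $m$ there is an isolated point $s_m\to s_0$ at which $W^u(\beta)$ and $W^s(\beta)$ are tangent. All nearby intersections of these two pieces lie on the curve $\tau=\tau_m(s)$. So the tangency is isolated in $(\lambda,s)$ and does not persist.
\end{proof}

We can now collect the steps. Recall that the \emph{bifurcation set} is the closure of the set of $\lambda$ for which some cycle has a multiplier of modulus one. By (a), it contains all GSK points.

\begin{theorem}
Let $d\in\C$, $0<|d|<1$.
\begin{enumerate}
\item The family $H_\lambda$ has infinitely many GSK points. Every stability boundary contains an arc all of whose points are limits of GSK points.
\item If $|d|<1/4$, GSK points are dense in the bifurcation set.
\item If $|d|$ is sufficiently small, the chain of leaves of periods $1,3,9,\dots$ that starts from the fixed point converges to a GSK point $\lambda_c(d)$. This point is holomorphic in $d$, and $\lambda_c(0)=\lambda_c$.
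\end{enumerate}
The constants $\delta,\alpha,\mu_c,\rho$ and the domain $W^*$ are the same for all these points and all $d$.
\end{theorem}
\begin{proof}
By Lemmas \ref{transit} and \ref{tan}, every admissible parameter is a limit of GSK points. On the interval given by Lemma \ref{loop}, the multiplier is a nonconstant holomorphic function of $\lambda$ wherever it differs from $1$. So admissible parameters are dense in the corresponding arc. Together with \eqref{card} this proves part 1.

All cycles are saddles for large $|\lambda|$. A neutral multiplier is therefore a nonconstant algebraic function of $\lambda$, and it takes all nearby values. For $|d|<1/4$, Lemma \ref{loop} then makes admissible parameters dense in the bifurcation set. This proves part 2.

The function $\lambda-x^2-dy$ is a $1$-reduction of $H_\lambda$, so Lemma \ref{near} applies directly when $d$ is small. The transverse crossing with $\mathcal S$ depends holomorphically on $d$. The convergence \eqref{lim} is uniform in $d$, including $d=0$. Hence the leaves $W_k$ exist for $k\ge k_0$, with $k_0$ independent of $d$, and they continue the leaves of $P_\lambda$. The leaf of period one is given by \eqref{card}. The finitely many remaining leaves and their contacts persist by the perturbation argument in Lemma \ref{crit}(a). This proves part 3.
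\end{proof}

The range of $d$ in part 1 cannot be enlarged, because there are no attracting cycles when $|d|\ge1$. For $d=-0.3$ the theorem gives infinitely many GSK points, but their cascades may begin at a large period $3^k$. We have not proved that the particular point computed in \cite{IK} is one of them. If the leaves of its chain shrink to a point, as that computation indicates, then by part 1 this point is a limit of GSK points. Finally, law (c) describes the total power of a generation of subharmonics. The exponent for individual spectral lines quoted in \cite{IK} is a different quantity and is not derived here.

\begin{thebibliography}{99}
\bibitem{GSK} A.I. Golberg, Ya.G. Sinai, K.M. Khanin, Universal properties for sequences of bifurcations of period three, Russian Math. Surveys 38:1 (1983), 187--188.
\bibitem{DuL} D. Dudko, M. Lyubich, MLC at Feigenbaum points, arXiv:2309.02107.
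\bibitem{L} M. Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, Ann. of Math. 149 (1999), 319--420.
\bibitem{IK} O.B. Isaeva, S.P. Kuznetsov, Period tripling accumulation point for complexified H\'enon map, arXiv:nlin/0509015.
\bibitem{CLM} A. de Carvalho, M. Lyubich, M. Martens, Renormalization in the H\'enon family, I: universality but non-rigidity, J. Stat. Phys. 121 (2005), 611--669.
\bibitem{Haz} P.E. Hazard, H\'enon-like maps with arbitrary stationary combinatorics, Ergodic Theory Dynam. Systems 31 (2011), 1391--1443.
\bibitem{DL} R. Dujardin, M. Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\C^2$, Invent. Math. 200 (2015), 439--511.
\bibitem{Duj} R. Dujardin, Degenerate homoclinic bifurcations in complex dimension 2, arXiv:2306.08160.
\bibitem{F} M.J. Feigenbaum, Presentation functions, fixed points, and a theory of scaling function dynamics, J. Stat. Phys. 52 (1988), 527--569.
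\bibitem{CET} P. Collet, J.-P. Eckmann, L. Thomas, A note on the power spectrum of the iterates of Feigenbaum's function, Comm. Math. Phys. 81 (1981), 261--265.
\bibitem{PT} J. Palis, F. Takens, Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations, Cambridge University Press, 1993.
\bibitem{Gav} E.A. Gavosto, Attracting basins in $\mathbb P^2$, J. Geom. Anal. 8 (1998), 433--440.
\bibitem{BLS} E. Bedford, M. Lyubich, J. Smillie, Polynomial diffeomorphisms of $\C^2$. IV, Invent. Math. 112 (1993), 77--125.
\bibitem{U} T. Ueda, Local structure of analytic transformations of two complex variables I, II, J. Math. Kyoto Univ. 26 (1986), 233--261; 31 (1991), 695--711.
\bibitem{Hak} M. Hakim, Attracting domains for semi-attractive transformations of $\C^p$, Publ. Mat. 38 (1994), 479--499.
\bibitem{BE} W. Bergweiler, A. Eremenko, On the singularities of the inverse to a meromorphic function of finite order, Rev. Mat. Iberoamericana 11 (1995), 355--373.
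\end{thebibliography}

\end{document}
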